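\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EF}{\mathbb{E}_{\mathcal{F}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Lattice ideals up to radical]
{Binomial generation of a lattice ideal up to radical: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsabekis, Morales and Thoma characterized the sets of binomials that
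generate a lattice ideal $I_{L,\rho}$ up to radical. We give a short,
self-contained proof of their theorem. The necessity of both of their
conditions follows from applying one linear functional to a power of a
binomial. The proof needs neither an algebraic closure nor the structure
theory of binomial ideals, and the lattice need not be positive.
\end{abstract}
\maketitle

\section{Introduction}

Lattice ideals, which include the toric ideals, are the building blocks of
the theory of binomial ideals \cite{ES}. The number of binomials needed to
define their zero sets, and its dependence on the characteristic, has been
studied by many authors, see for instance \cite{BL, BMT, Ka, KMT1, LV}.
S.~Eliahou and R.~Villarreal \cite[Theorem 2.5]{EV} determined when given
binomials generate a toric ideal up to radical, and K.~Eto \cite{Eto1, Eto2}
treated lattice ideals. A.~Katsabekis, M.~Morales and A.~Thoma \cite{KMT2}
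then found a criterion in terms of the faces of a cone. The purpose of this
note is to give a simpler proof of that criterion.

Fix a field $K$ and a partial character $(L,\rho)$ on $\Z^m$, that is, a
subgroup $L\subset\Z^m$ with a homomorphism $\rho:L\to K^*$. Denote by
$\bu_+,\bu_-\in\N^m$ the positive and negative parts of $\bu\in\Z^m$. The
lattice ideal $I_{L,\rho}$ of $S=K[x_1,\dots,x_m]$ is generated by the
binomials
$$B(\bu)=\bx^{\bu_+}-\rho(\bu)\bx^{\bu_-},\qquad \bu\in L.$$
The lattice determines vectors $A=\{\ba_1,\dots,\ba_m\}$ and the cone
$\sigma_L$ that they span; the construction is recalled in Section 2. For a
face $\F$ of $\sigma_L$ put $\EF=\{i\mid \ba_i\in\F\}$. For
$E\subset\{1,\dots,m\}$ let $\Z^E$ be the group of vectors of $\Z^m$ whose
coordinates outside $E$ vanish. Finally, for a subgroup $M\subset\Z^m$, let
$M:p^\infty$ consist of the $\bv\in\Z^m$ with $p^k\bv\in M$ for some
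$k\geq0$.

\begin{definition}\label{cover}
Let $C\subset L$. A set $E\subset\{1,\dots,m\}$ is \emph{$C$-balanced} if
$$\bu_+\in\Z^E\iff\bu_-\in\Z^E\qquad\text{for every }\bu\in C.$$
The binomials $B(\bu_1),\dots,B(\bu_q)$ form a \emph{cover} of $A$ if every
$\{\bu_1,\dots,\bu_q\}$-balanced set equals $\EF$ for some face $\F$ of
$\sigma_L$.
\end{definition}

This is the definition of a cover in \cite{KMT2}, in contrapositive form.
The following is Theorem 3.5 of that paper, where $L$ is also assumed to be
nonzero and positive, meaning $L\cap\N^m=\{\mathbf0\}$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{For
$\bu_1,\dots,\bu_q\in L$, the equality
$$\rad(I_{L,\rho})=\rad(B(\bu_1),\dots,B(\bu_q))$$
holds exactly when the following two conditions are satisfied.
\begin{enumerate}
\item[(i)] The binomials $B(\bu_1),\dots,B(\bu_q)$ form a cover of $A$.
\item[(ii)] For each face $\F$ of $\sigma_L$, the lattices
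$L\cap\Z^{\EF}$ and $\sum_{\bu_i\in\Z^{\EF}}\Z\bu_i$ are equal if
$\operatorname{char}K=0$, and become equal after applying
$(\,\cdot\,):p^\infty$ if $\operatorname{char}K=p>0$.
\end{enumerate}}
\medskip

The proof in \cite{KMT2} obtains (i) from the decomposition of the zero set
of $I_{L,\rho}$ into torus orbits over an algebraic closure. For (ii) it
restricts the problem to each face, identifies the resulting elimination
ideal, and applies the description of radicals of lattice ideals from
\cite{ES}. We replace all of these steps by one computation with binomial
coefficients, which gives (i) and (ii) together. Beyond linear algebra we
use only two standard facts: a radical is an intersection of prime ideals,
and a prime $\ell$ divides $\binom{\ell^k}{j}$ for $0<j<\ell^k$.

Several ingredients are borrowed. Sorting monomials by their classes modulo
a lattice is the method of simple components of \cite[Lemma 2.2]{EV}, see
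also \cite[Section 2]{LV}. To our recollection, expanding a prime power of a
binomial, with two different primes in characteristic zero, also goes back
to \cite{EV}. Our argument for sufficiency makes the same case distinction
as the one in \cite{KMT2}, and the two lemmas of Section 2 are known. What
we add is the observation that a single class, weighted by $\rho$, can be
used on any balanced set, whether or not it is known to come from a face.
This yields a membership test for one binomial at a time
(Proposition \ref{test}), from which the theorem is read off in Section 3.
Section 4 contains two short applications.

\section{Basics on lattices and cones}

Let $Sat(L)$ be the group of vectors of $\Z^m$ having a positive multiple in
$L$. Identify the free abelian group $\Z^m/Sat(L)$ with $\Z^n$, and let
$\ba_i\in\Z^n$ be the class of the $i$-th unit vector. Thus a vector
$\bv\in\Q^m$ satisfies $\sum v_i\ba_i=\mathbf0$ exactly when some positive
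integer multiple of $\bv$ lies in $L$. The cone $\sigma_L\subset\Q^n$
consists of the nonnegative rational combinations of the $\ba_i$. Its faces
are the sets $\sigma_L\cap\ker c$, where $c$ is a linear form that is
nonnegative on $\sigma_L$.

We need Gordan's theorem \cite{Go}, and include a proof.

\begin{lemma}\label{gordan}
Let $\bb_1,\dots,\bb_r$ be vectors in a finite-dimensional $\Q$-vector space.
If no nontrivial nonnegative combination of them is zero, then some linear
form is positive on all of them.
\end{lemma}

\noindent\textbf{Proof.} We use induction on $r$, the case $r=0$ being
trivial. Note that $\bb_r\neq\mathbf0$. If $\bb_r$ is a nonnegative
combination of the other vectors, then a form positive on those is positive
on $\bb_r$ too. Otherwise there is no relation
$\sum_{i<r}t_i\bb_i=t\bb_r$ with the $t_i$ nonnegative and not all zero:
$t>0$ has just been excluded, and $t\leq0$ contradicts the hypothesis.
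Induction, applied modulo $\Q\bb_r$, gives a form that vanishes on $\bb_r$
and is positive on the other vectors. Add to it a small positive multiple of
any form that is positive on $\bb_r$. \hfill$\square$

\medskip
The next lemma is familiar in algebraic statistics, see
\cite[Lemma A.2]{GMS} and \cite[Section 2.1]{RKA}.

\begin{lemma}\label{face}
A set $E$ is $L$-balanced if and only if $E=\EF$ for some face $\F$ of
$\sigma_L$.
\end{lemma}

\noindent\textbf{Proof.} The second condition says that there is a linear
form $c$ with $c(\ba_i)=0$ for $i\in E$ and $c(\ba_i)>0$ for $i\notin E$.
Given such a form, every $\bv\in L$ satisfies
$$\sum_i(\bv_+)_i\,c(\ba_i)=\sum_i(\bv_-)_i\,c(\ba_i).$$
The left side is zero exactly when $\bv_+\in\Z^E$, and the right side
exactly when $\bv_-\in\Z^E$. So $E$ is $L$-balanced.

If there is no such form, apply Lemma \ref{gordan} to the $\ba_i$ with
$i\notin E$, taken modulo the span of the $\ba_j$ with $j\in E$. It gives a
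relation $\sum v_i\ba_i=\mathbf0$ whose coefficients outside $E$ are
nonnegative and not all zero. After scaling, $\bv\in L$. Then
$\bv_-\in\Z^E$ and $\bv_+\notin\Z^E$, so $E$ is not $L$-balanced.
\hfill$\square$

\section{Generation up to radical by binomials}

Fix $U=\{\bu_1,\dots,\bu_q\}\subset L$, and for $E\subset\{1,\dots,m\}$ set
$$J=(B(\bu_1),\dots,B(\bu_q)),\qquad L_E=L\cap\Z^E,\qquad
G_E=\sum_{\bu_i\in\Z^E}\Z\bu_i\subset L_E.$$
From now on $p$ is the characteristic of $K$ if this is positive, and
$p=1$ in characteristic zero. In the latter case $M:p^\infty=M$. In both
cases $G_E:p^\infty\subset\Z^E$.

\begin{proposition}\label{test}
Let $\bv\in L$. Then $B(\bv)\in\rad(J)$ if and only if
$\bv\in G_E:p^\infty$ for every $U$-balanced set $E$ such that
$\bv_+\in\Z^E$ or $\bv_-\in\Z^E$.
\end{proposition}

\noindent\textbf{Proof.} ($\Rightarrow$) Let $E$ be such a set. Since
$B(-\bv)$ is a nonzero scalar multiple of $B(\bv)$, we may assume
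$\bv_+\in\Z^E$. Let $\ell$ be a prime, with $\ell=p$ if $p>1$, and choose a
power $N$ of $\ell$ with $B(\bv)^N\in J$. Put $T=N\bv_++G_E\subset\Z^E$, and
define a $K$-linear map $\lambda:S\to K$ by
$$\lambda(\bx^\alpha)=
\begin{cases}\rho(\alpha-N\bv_+)&\text{if }\alpha\in T,\\
0&\text{otherwise.}\end{cases}$$

This map vanishes on $J$. Indeed, $J$ is spanned over $K$ by the products
$$\bx^\gamma B(\bu)=\bx^{\gamma+\bu_+}-\rho(\bu)\bx^{\gamma+\bu_-},
\qquad \gamma\in\N^m,\ \bu\in U.$$
If neither exponent is in $T$, then $\lambda$ kills both terms. If one of
them is in $T$, then $\bu_+$ or $\bu_-$ lies in $\Z^E$. As $E$ is
$U$-balanced, both do, and so $\bu\in G_E$. Hence both exponents are in $T$,
and the two values cancel because $\rho$ is a homomorphism.

Applying $\lambda$ to
$B(\bv)^N=\sum_{j=0}^N(-1)^j\binom Nj\rho(j\bv)\,\bx^{N\bv_+-j\bv}$, we find
that the integer
\begin{equation}\label{sum}
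\sum_{0\leq j\leq N,\ j\bv\in G_E}(-1)^j\binom Nj
\end{equation}
is zero in $K$. It is therefore divisible by $\ell$. The term $j=0$ equals
$1$, and the terms with $0<j<N$ are divisible by $\ell$. So the term $j=N$
must be present, that is, $N\bv\in G_E$. If $p>1$ this is the assertion. In
characteristic zero, the choices $\ell=2$ and $\ell=3$ give coprime integers
$N,N'$ with $N\bv,N'\bv\in G_E$, whence $\bv\in G_E$.

\smallskip
($\Leftarrow$) We show that $B(\bv)$ lies in every prime ideal $P\supset J$.
Let $E=\{j\mid x_j\notin P\}$, so that a monomial $\bx^\alpha$ lies outside
$P$ exactly when $\alpha\in\Z^E$. The two monomials of $B(\bu_i)\in P$ are
both in $P$ or both outside it, so $E$ is $U$-balanced. If neither $\bv_+$
nor $\bv_-$ is in $\Z^E$, both monomials of $B(\bv)$ are in $P$ and we are
done.

Otherwise $p^k\bv\in G_E$ for some $k$, and in particular $\bv\in L_E$. Let
$y_j$ be the image of $x_j$ in the fraction field $\Omega$ of $S/P$, and
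consider the homomorphism
$$\chi:L_E\to\Omega^*,\qquad
\chi(\bw)=\rho(\bw)^{-1}\prod_{j\in E}y_j^{w_j}.$$
For $\bw\in L_E$ we have $\chi(\bw)=1$ exactly when $B(\bw)\in P$. Hence
$\chi$ is trivial on $G_E$, and
$(\chi(\bv)-1)^{p^k}=\chi(p^k\bv)-1=0$. Thus $\chi(\bv)=1$ and
$B(\bv)\in P$. \hfill$\square$

\medskip
With our convention on $p$, the theorem of the introduction reads as
follows.

\begin{theorem}[Katsabekis, Morales, Thoma]\label{main}
Let $(L,\rho)$ be any partial character on $\Z^m$. Then
$\rad(I_{L,\rho})=\rad(J)$ if and only if
\begin{enumerate}
\item[(i)] $B(\bu_1),\dots,B(\bu_q)$ form a cover of $A$, and
\item[(ii)] $L_{\EF}:p^\infty=G_{\EF}:p^\infty$ for each face $\F$ of
$\sigma_L$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} As $J\subset I_{L,\rho}$, the radicals agree
exactly when $B(\bv)\in\rad(J)$ for all $\bv\in L$. By Proposition
\ref{test} and the inclusion $G_E:p^\infty\subset\Z^E$, this holds exactly
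when every $U$-balanced set $E$
\begin{center}
(a) is $L$-balanced,\quad and\quad (b) satisfies $L_E\subset G_E:p^\infty$.
\end{center}
By Lemma \ref{face}, requiring (a) for all these sets is condition (i). When
(i) holds, the same lemma shows that the $U$-balanced sets are precisely the
sets $\EF$. Requiring (b) for them is condition (ii), because
$G_E\subset L_E$. \hfill$\square$

\begin{example}
Let $L$ have basis $\bv=(1,-2,1,0)$, $\bw=(0,1,-2,1)$ and let $\rho=1$. Then
$I_{L,\rho}$ is the ideal of the twisted cubic, and we may take
$A=\{(1,0),(1,1),(1,2),(1,3)\}$. For $\bu_1=2\bv+\bw$ and $\bu_2=\bv+2\bw$
we get
$$J=(x_1^2x_4-x_2^3,\ x_1x_4^2-x_3^3).$$
The $U$-balanced sets are $\emptyset$, $\{1\}$, $\{4\}$ and $\{1,2,3,4\}$,
and each comes from a face. For the first three $L_E=0$. For the last,
$L_E/G_E$ has order $3$ and is generated by $\bv$. So the radicals agree in
characteristic $3$ and in no other. Here \eqref{sum} runs over the multiples
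of $3$. It equals $0$ for $N=3$, while for $N=2,4,8$ it takes the odd values
$1,-3,-27$.
\end{example}

\section{Applications}

We first recover the criterion of Eliahou and Villarreal \cite{EV}, in its
form for lattice ideals, compare \cite{Eto1, Eto2}.

\begin{corollary}
Let $G=\sum_{i=1}^q\Z\bu_i$. Then $\rad(I_{L,\rho})=\rad(J)$ if and only if
$L\subset G:p^\infty$ and $\rad(I_{L,\rho},x_j)=\rad(J,x_j)$ for
$j=1,\dots,m$.
\end{corollary}

\noindent\textbf{Proof.} The first condition is necessary by Theorem
\ref{main} with $\F=\sigma_L$, and the second is clearly necessary.
Conversely, let $P\supset J$ be prime. If $P$ contains a variable, then
$I_{L,\rho}\subset P$ by the second condition. If not, the first condition
and the last paragraph of the proof of Proposition \ref{test}, with
$E=\{1,\dots,m\}$, give $B(\bv)\in P$ for all $\bv\in L$. \hfill$\square$

\medskip
The theorem also shows how the answer varies with the field.

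\begin{corollary}
Fix $L$ and $U$. Whether $\rad(I_{L,\rho})=\rad(J)$ depends only on the
characteristic of $K$, and not otherwise on $K$ or $\rho$. The equality
holds in every characteristic, in exactly one positive characteristic, or in
none.
\end{corollary}

\noindent\textbf{Proof.} Condition (i) involves neither $K$ nor $\rho$.
Condition (ii) says that every element of every group $L_{\EF}/G_{\EF}$ is
killed by a power of $p$. If this is true for $p=1$, or for two different
primes, then these groups are trivial and (ii) holds in all characteristics.
\hfill$\square$

\end{document}
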